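\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\ac}{{\rm ac}}
\newcommand{\sing}{{\rm s}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\SY}{\operatorname{SY}(\cE)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Absolute continuity for reflectionless Schr\"odinger operators]
{An Elementary Proof of Absolute Continuity for a Class of Reflectionless
Schr\"odinger Operators}
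\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34L40, 34B20; Secondary 30E20, 47A10.}

\begin{abstract}
We give a short proof of the theorem of Gesztesy and Yuditskii that a
reflectionless Schr\"odinger operator in the Sodin--Yuditskii class of a
homogeneous set has purely absolutely continuous spectrum of uniform
multiplicity two. The singular spectrum is excluded by applying the
Cauchy--Schwarz inequality to the boundary values of a Herglotz function $m$
and of $-1/m$.

The same inequality also yields the density theorem of Poltoratski and
Remling for reflectionless measures on arbitrary Borel sets.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper is concerned with self-adjoint Schr\"odinger operators
$H=-d^2/dx^2+V$ in $L^2(\bbR;dx)$ which are reflectionless on their spectrum.
Gesztesy and Yuditskii \cite{GY06} proved that such operators are purely
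absolutely continuous when the spectrum is a homogeneous set. Our purpose is to
show that, once the Weyl--Titchmarsh expansion of $H$ is in place, this theorem
requires only the integral representation of Herglotz functions and Fatou's
theorem on their boundary values.

We begin with the two notions involved. Following Carleson \cite{Ca83}, a closed
set $\cE\subset\bbR$ is called {\it homogeneous} if, for some $\varepsilon>0$,
\begin{equation}
|\cE\cap(\lambda-\delta,\lambda+\delta)|\geq\varepsilon\delta,
\quad \lambda\in\cE,\;\delta>0. \label{1.1}
\end{equation}
A Herglotz function $m$ is called {\it reflectionless} on a Borel set $\cE$ if
\begin{equation}
m(\lambda+i0)\in i\bbR \,\text{ for a.e.\ $\lambda\in\cE$.} \label{1.2}
\end{equation}
The diagonal entries of the Weyl--Titchmarsh matrix of a reflectionless operator
have this property. The main point is therefore to show that \eqref{1.1} and
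\eqref{1.2} leave no room on $\cE$ for a singular part of the measure $\omega$
representing $m$. Some restriction on $\cE$ is necessary, as the examples in
Gesztesy and Yuditskii \cite{GY06}, Nazarov, Volberg, and Yuditskii
\cite{NVY07}, and Li \cite{Li26} demonstrate.

Several proofs are available. Sodin and Yuditskii \cite{SY97}, Peherstorfer and
Yuditskii \cite{PY03}, and Gesztesy and Zinchenko \cite{GZ09} rely on
character-automorphic Hardy spaces, while \cite{GY06} invokes Zinsmeister's
theorem \cite{Zi89} on Hardy spaces of Denjoy domains. The shortest proof known
to us is due to Poltoratski and Remling \cite{PR09}. They write $m$ as the
geometric mean of two other Herglotz functions and make repeated use of
Poltoratski's theorem \cite{Po94} (see also \cite{JL04}) on the limits of ratios
of Cauchy transforms almost everywhere with respect to a singular measure.
Poltoratski, Simon, and Zinchenko \cite{PSZ10} found another proof, which
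combines weak-type estimates for the Hilbert transform, the asymptotics of its
distribution function, and a Vitali covering. More recently, Wang and Zhou
\cite{WZ26} used a partial fraction expansion of $m^2$, under a Craig-type
condition on the gaps in place of \eqref{1.1}. None of these tools is needed
below.

In Section \ref{s2} we recall the Sodin--Yuditskii class $\SY$ and compute the
boundary values of the associated Weyl--Titchmarsh matrix.

In Section \ref{s3} we show that \eqref{1.2} alone implies
\begin{equation}
\bigg(\frac{|\cE\cap I|}{|I|}\bigg)^2\omega(I)\leq\pi^2\,\omega_{\ac}(I)
\,\text{ for all bounded open intervals $I$.} \label{1.3}
\end{equation}
If $\cE$ is homogeneous, $\omega$ is thus dominated by a fixed multiple of its
own absolutely continuous part on all intervals centered in $\cE$. This gives
the principal result of \cite{GY06}: for $V\in\SY$,
\begin{equation}
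\sigma(H)=\sigma_{\ac}(H)=\cE,\quad
\sigma_{\rm sc}(H)=\sigma_{\rm pp}(H)=\emptyset, \label{1.4}
\end{equation}
and the spectral multiplicity is uniformly equal to two.

The ingredients of \eqref{1.3} are familiar. The proof of \eqref{1.3} starts
from the bound $\omega(I)\nu(I)\leq|I|^2$, where $\nu$ is the measure of $-1/m$.
This is the two-weight Muckenhoupt condition known from the theory of rank-one
perturbations, which Liaw and Treil \cite{LT20} used, in matrix form, in their
extension of the Aronszajn--Donoghue theorem. The Cauchy--Schwarz step is the
one by which $A_2$ weights are shown to be doubling (cf.\ \cite[Ch.\ V]{St93}).
The fact that $-1/m$ is reflectionless together with $m$ is already used in the
construction of the examples in \cite{GY06}, and the reduction to the trace
measure also follows that paper. Our contribution is to combine these facts
into \eqref{1.3}, an inequality we have not found in the literature.

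Section \ref{s4} is not needed for \eqref{1.4}. There we drop the homogeneity
assumption, read off the density theorem of \cite{PR09} from \eqref{1.3}, and
extend it to Herglotz functions whose real part is only integrable on $\cE$.

The textbook facts on Herglotz functions and eigenfunction expansions that we
use are stated in Appendix \ref{A}. Throughout, $|\cdot|$ applied to a set, and
the abbreviation a.e., refer to Lebesgue measure unless another measure is named.

\section{The Sodin--Yuditskii Class and Its Weyl--Titchmarsh Matrix}\label{s2}

In this section we fix the class of operators and express the reflectionless
property in terms of the Weyl--Titchmarsh matrix.

Let $V\in L^1_{\loc}(\bbR;dx)$ be real-valued, put $L=-d^2/dx^2+V$, and let
$H_{\min}$ be the minimal operator of $L$ in $L^2(\bbR;dx)$. If $H_{\min}$ is
bounded from below, then $L$ is in the limit point case at $\pm\infty$
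(Hartman \cite{Ha48}), so that $H_{\min}$ has a unique self-adjoint extension
$H$. For $z\in\bbC\backslash\bbR$, let $\psi_\pm(z,\cdot)$ be nontrivial
solutions of $L\psi=z\psi$ that are square integrable near $\pm\infty$. Given
$x_0\in\bbR$, the half-line Weyl--Titchmarsh functions and the Weyl--Titchmarsh
matrix are
\begin{equation}
m_\pm(z)=\frac{\psi_\pm'(z,x_0)}{\psi_\pm(z,x_0)},\quad
M=\frac{1}{m_--m_+}
\begin{pmatrix}1&\frac12(m_-+m_+)\\[1mm]
\frac12(m_-+m_+)&m_-m_+\end{pmatrix}. \label{2.1}
\end{equation}

\begin{definition}[\cite{GY06}, \cite{SY95}]\label{d2.1}
Let $\cE=[E_0,\infty)\backslash\bigcup_{j\in J}(a_j,b_j)$, $J\subseteq\bbN$,
be a homogeneous set whose gaps $(a_j,b_j)$ have finite total length. The class
$\SY$ consists of all real-valued $V\in L^1_{\loc}(\bbR;dx)$ for which
$H_{\min}$ is bounded from below, $\sigma(H)=\cE$, and
\begin{equation}
m_+(\lambda+i0)=m_-(\lambda-i0)\,\text{ for a.e.\ $\lambda\in\cE$.} \label{2.2}
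\end{equation}
\end{definition}

It is shown in \cite{GY06} that such potentials are bounded, and accordingly
the domain of $H$ is written there as the Sobolev space $H^{2,2}(\bbR)$. We
shall not use this description of $H$.

\begin{lemma}\label{l2.2}
Let $V\in\SY$. Then for a.e.\ $\lambda\in\cE$ one has
$M(\lambda+i0)=i\pi W(\lambda)$, where $W(\lambda)$ is a real, symmetric,
positive definite matrix.
\end{lemma}
\begin{proof}
Since $m_-(\ol z)=\ol{m_-(z)}$, condition \eqref{2.2} says that
$m_\pm(\lambda+i0)=a\pm ib$ with real $a=a(\lambda)$ and $b=b(\lambda)$, for
a.e.\ $\lambda\in\cE$. The Herglotz function $m_+-m_-$ has boundary value
$2ib$, so $b>0$ a.e.\ on $\cE$ by \eqref{A.3}. Inserting this into \eqref{2.1}
gives
\begin{equation}
W(\lambda)=\frac{1}{2\pi b}\begin{pmatrix}1&a\\ a&a^2+b^2\end{pmatrix},
\label{2.3}
\end{equation}
which has positive diagonal entries and determinant $1/(4\pi^2)$.
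\end{proof}

\section{Absence of Singular Spectrum}\label{s3}

In this section we prove \eqref{1.4}. The first step is inequality \eqref{1.3},
in which no assumption is made on the geometry of $\cE$.

\begin{lemma}\label{l3.1}
Let $m$ be a Herglotz function with measure $\omega$, reflectionless on a Borel
set $\cE\subseteq\bbR$. Then, for every bounded open interval $I$,
\begin{equation}
|\cE\cap I|^2\,\omega(I)\leq\pi^2|I|^2\,\omega_{\ac}(I). \label{3.1}
\end{equation}
\end{lemma}
\begin{proof}
Write $I=(\lambda_0-\delta,\lambda_0+\delta)$ and $z_I=\lambda_0+i\delta$.
By \eqref{A.1},
\begin{equation}
|m(z_I)|\geq\Im[m(z_I)]\geq
\int_I\frac{\delta\,d\omega(\lambda)}{(\lambda-\lambda_0)^2+\delta^2}
\geq\frac{\omega(I)}{|I|}. \label{3.2}
\end{equation}
The same estimate holds for the Herglotz function $-1/m$ and its measure $\nu$.
Multiplying the two estimates, one obtains
\begin{equation}
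\omega(I)\,\nu(I)\leq|I|^2. \label{3.3}
\end{equation}
For a.e.\ $\lambda\in\cE$ we have $m(\lambda+i0)=iw(\lambda)$ with
$0<w(\lambda)<\infty$, by \eqref{1.2} and \eqref{A.3}, and hence
$-1/m(\lambda+i0)=i/w(\lambda)$. The Cauchy--Schwarz inequality and Fatou's
formula \eqref{A.2}, applied to $m$ and to $-1/m$, now yield
\begin{equation}
|\cE\cap I|^2\leq\int_{\cE\cap I}w(\lambda)\,d\lambda
\int_{\cE\cap I}\frac{d\lambda}{w(\lambda)}
\leq\pi^2\,\omega_{\ac}(I)\,\nu(I). \label{3.4}
\end{equation}
Multiply \eqref{3.4} by $\omega(I)$ and use \eqref{3.3}.
\end{proof}

Homogeneity enters only in the next step.

\begin{theorem}\label{t3.2}
Let $m$ be a Herglotz function with measure $\omega$, reflectionless on a
homogeneous set $\cE$. Then $\omega_{\sing}(\cE)=0$.
\end{theorem}
\begin{proof}
By inner regularity it suffices to show that $\omega(K)=0$ for every compact
set $K\subset\cE$ with $|K|=0$. Given $\delta>0$, choose a maximal set of
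points $\lambda_1,\dots,\lambda_N\in K$ with mutual distances at least $\delta$.
The intervals $I_j=(\lambda_j-\delta,\lambda_j+\delta)$ cover $K$ and are
contained in $K_\delta=\{\lambda\in\bbR\,|\,\dist(\lambda,K)<\delta\}$, and no
point belongs to more than two of them. By \eqref{1.1} and \eqref{3.1},
$\omega(I_j)\leq C\omega_{\ac}(I_j)$ with $C=(2\pi/\varepsilon)^2$. Therefore,
\begin{equation}
\omega(K)\leq\sum_{j=1}^N\omega(I_j)\leq C\sum_{j=1}^N\omega_{\ac}(I_j)
\leq2C\,\omega_{\ac}(K_\delta). \label{3.5}
\end{equation}
As $\delta\downarrow0$, the right-hand side tends to $2C\omega_{\ac}(K)=0$.
\end{proof}

Together with Lemma \ref{l2.2}, this gives the theorem of Gesztesy and Yuditskii.

\begin{theorem}[\cite{GY06}]\label{t3.3}
Let $V\in\SY$. Then $H$ is unitarily equivalent to multiplication by $\lambda$
in $L^2(\cE;d\lambda)\otimes\bbC^2$. In particular,
\begin{equation}
\sigma(H)=\sigma_{\ac}(H)=\cE,\quad
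\sigma_{\rm sc}(H)=\sigma_{\rm pp}(H)=\emptyset, \label{3.6}
\end{equation}
and the spectrum of $H$ has uniform multiplicity two.
\end{theorem}
\begin{proof}
Let $\Omega$ be the matrix measure of $M$ (cf.\ Theorem \ref{tA.2}). It
vanishes off $\sigma(H)=\cE$. The trace $M^{\tr}$ is a Herglotz function with
measure $\Omega^{\tr}$, and it is reflectionless on $\cE$ by Lemma \ref{l2.2}.
Hence $\Omega^{\tr}$ is absolutely continuous by Theorem \ref{t3.2}. A
nonnegative matrix with zero trace is zero, so $\Omega$ is absolutely
continuous as well. By \eqref{A.5} and Lemma \ref{l2.2},
\begin{equation}
d\Omega(\lambda)=\chi_{\cE}(\lambda)W(\lambda)\,d\lambda, \label{3.7}
\end{equation}
with $W$ positive definite a.e.\ on $\cE$. Thus $f\mapsto W^{1/2}f$ is a
unitary map of $L^2(\bbR;d\Omega)$ onto $L^2(\cE;d\lambda)\otimes\bbC^2$ which
intertwines the operators of multiplication by $\lambda$. Theorem \ref{tA.2}
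now gives the first assertion. In particular, $H$ is purely absolutely
continuous with uniform multiplicity two, and
$\sigma_{\ac}(H)=\sigma(H)=\cE$.
\end{proof}

\begin{remark}\label{r3.4}
The finite total length of the gaps was not used, semiboundedness served only
to ensure the limit point case, and \eqref{1.1} was needed only for small
$\delta$. In particular, Theorem \ref{t3.2} also covers the compact homogeneous
sets which occur as spectra of Jacobi operators.
\end{remark}

\section{Sets Which Are Not Homogeneous}\label{s4}

In this last section $\cE\subseteq\bbR$ is an arbitrary Borel set, and
$I_\delta(\lambda)=(\lambda-\delta,\lambda+\delta)$. In place of the covering
argument in Theorem \ref{t3.2} we use the differentiation theorem for measures
(cf.\ \cite[Theorem 2.12]{Ma95}): if $\rho$ and $\tau$ are mutually singular,
locally finite, nonnegative Borel measures on $\bbR$, then
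\begin{equation}
\lim_{\delta\downarrow0}
\frac{\rho(I_\delta(\lambda))}{\tau(I_\delta(\lambda))}=0
\,\text{ for $\tau$-a.e.\ $\lambda\in\bbR$.} \label{4.1}
\end{equation}

\begin{theorem}[\cite{PR09}, Theorem 1.1\,(a)]\label{t4.1}
Let $m$ be a Herglotz function with measure $\omega$, reflectionless on $\cE$.
Then
\begin{equation}
\lim_{\delta\downarrow0}\frac{|\cE\cap I_\delta(\lambda)|}{2\delta}=0
\,\text{ for $\omega_{\sing}$-a.e.\ $\lambda\in\bbR$.} \label{4.2}
\end{equation}
\end{theorem}
\begin{proof}
Combine \eqref{3.1}, the inequality $\omega_{\sing}\leq\omega$, and \eqref{4.1}
with $\rho=\omega_{\ac}$ and $\tau=\omega_{\sing}$.
\end{proof}

Consequently, Theorems \ref{t3.2} and \ref{t3.3} remain true, with \eqref{1.1}
replaced by the requirement that $\cE$ have positive upper density at each of
its points. Such sets are called weakly homogeneous in \cite{PR09}.

The result on Herglotz functions which \cite{GY06} derives from Zinsmeister's
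theorem, for compact homogeneous $\cE$, allows $\Re[m(\cdot+i0)]$ to be
integrable on $\cE$ rather than zero. It is a special case of the following
extension of Theorem \ref{t4.1}. The use of a square root in the proof is
classical and also occurs in \cite{PSZ10}.

\begin{theorem}\label{t4.2}
Let $m$ be a Herglotz function with measure $\omega$ and suppose that
$\chi_{\cE}\Re[m(\cdot+i0)]\in L^1_{\loc}(\bbR;d\lambda)$. Then \eqref{4.2}
holds.
\end{theorem}
\begin{proof}
By hypothesis and \eqref{A.2}, the measure
$d\rho=\chi_{\cE}|m(\cdot+i0)|\,d\lambda$ is locally finite. With the principal
branch of the root, $n=e^{i\pi/4}(-1/m)^{1/2}$ is a Herglotz function whose
argument lies in $(\pi/4,3\pi/4)$, so that $|m|^{-1/2}=|n|\leq2^{1/2}\Im(n)$.
Applying \eqref{A.2} and \eqref{3.2} to $n$, one finds for every bounded open
interval $I$,
\begin{equation}
\int_I|m(\lambda+i0)|^{-1/2}\,d\lambda\leq2^{1/2}\pi|I|\,|m(z_I)|^{-1/2}.
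\label{4.3}
\end{equation}
H\"older's inequality for the product $1=|m|^{1/3}|m|^{-1/3}$, with exponents
$3$ and $3/2$, then gives
\begin{equation}
|\cE\cap I|^3\leq\rho(I)\bigg(\int_I|m(\lambda+i0)|^{-1/2}\,d\lambda\bigg)^2
\leq\frac{2\pi^2|I|^2\rho(I)}{|m(z_I)|}. \label{4.4}
\end{equation}
By \eqref{3.2}, it follows that
$|\cE\cap I|^3\omega(I)\leq2\pi^2|I|^3\rho(I)$. It remains to apply \eqref{4.1}
with $\tau=\omega_{\sing}$.
\end{proof}

By \cite[Theorem 1.6]{PSZ10}, integrability in Theorem \ref{t4.2} cannot be
relaxed to the condition
$t\,|\{\lambda\in\cE\,|\,|\Re[m(\lambda+i0)]|>t\}|\to0$ as $t\uparrow\infty$.
For homogeneous $\cE$ this weaker condition does suffice, by
\cite[Theorem 1.1]{PSZ10}, a result which we do not reprove here.

\appendix
\section{Herglotz Functions and Weyl--Titchmarsh Theory}\label{A}

We state here the two classical results on which Sections \ref{s2} and \ref{s3}
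rest. Neither involves homogeneous sets or the reflectionless property.

A {\it Herglotz function} is an analytic map of the open upper half-plane
$\bbC_+$ into itself. If $m$ is one, so is $-1/m$.

\begin{theorem}[Herglotz, Fatou; cf.\ \cite{GT00}, \cite{Te14}]\label{tA.1}
Let $m$ be a Herglotz function. \\
$(i)$ There are unique $c\in\bbR$, $d\geq0$, and a unique nonnegative Borel
measure $\omega$ with $\int_{\bbR}(1+\lambda^2)^{-1}d\omega(\lambda)<\infty$,
called the measure of $m$, such that
\begin{equation}
m(z)=c+dz+\int_{\bbR}\bigg(\frac{1}{\lambda-z}
-\frac{\lambda}{1+\lambda^2}\bigg)d\omega(\lambda),\quad z\in\bbC_+.
\label{A.1}
\end{equation}
$(ii)$ The limit $m(\lambda+i0)=\lim_{\eta\downarrow0}m(\lambda+i\eta)$ exists
and is finite for a.e.\ $\lambda\in\bbR$. In the Lebesgue decomposition
$\omega=\omega_{\ac}+\omega_{\sing}$ one has
\begin{equation}
d\omega_{\ac}(\lambda)=\pi^{-1}\Im[m(\lambda+i0)]\,d\lambda. \label{A.2}
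\end{equation}
\end{theorem}

Since $(ii)$ applies to both $m$ and $-1/m$,
\begin{equation}
0<|m(\lambda+i0)|<\infty\,\text{ for a.e.\ $\lambda\in\bbR$.} \label{A.3}
\end{equation}

\begin{theorem}[Weyl, Titchmarsh, Kodaira; cf.\ \cite{GZ06}, Sect.\ 2, and
\cite{Te14}, Ch.\ 9]\label{tA.2}
Let $V\in L^1_{\loc}(\bbR;dx)$ be real-valued, let $L$ be in the limit point
case at $\pm\infty$, and define $m_\pm$ and $M$ by \eqref{2.1}. Then
$\pm m_\pm$ are Herglotz functions, $m_\pm(\ol z)=\ol{m_\pm(z)}$, and
\begin{equation}
M(z)=A+\int_{\bbR}\bigg(\frac{1}{\lambda-z}
-\frac{\lambda}{1+\lambda^2}\bigg)d\Omega(\lambda),\quad z\in\bbC_+,
\label{A.4}
\end{equation}
where $A=A^*$ and $\Omega$ is a nonnegative $2\times2$ matrix-valued measure
supported on $\sigma(H)$. The operator $H$ is unitarily equivalent to
multiplication by $\lambda$ in $L^2(\bbR;d\Omega)$.
\end{theorem}

Taking traces in \eqref{A.4} shows that $M^{\tr}=M_{0,0}+M_{1,1}$ is a Herglotz
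function with measure $\Omega^{\tr}=\Omega_{0,0}+\Omega_{1,1}$. Moreover,
\eqref{A.2} for the functions $(v,M(\cdot)v)$, $v\in\bbC^2$, together with
polarization, gives
\begin{equation}
d\Omega_{\ac}(\lambda)=\pi^{-1}\Im[M(\lambda+i0)]\,d\lambda,
\quad \Im(M)=(M-M^*)/(2i). \label{A.5}
\end{equation}

\end{document}
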